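\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\mc}[1]{\mathcal{#1}}

\title{A short proof of hierarchical hyperbolicity\\ for hyperbolic-2-decomposable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Robbio and Spriano proved that a finite graph of hyperbolic groups with 2-ended edge groups is hierarchically hyperbolic exactly when its infinite cyclic subgroups are undistorted. We give a short proof that needs no combination theorem for graphs of hierarchically hyperbolic groups. We also remove the hypothesis on torsion from their characterization by Baumslag--Solitar subgroups, which answers one of their questions.
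\end{abstract}

\tableofcontents

\section{Introduction}

A splitting of a group is most useful when the geometry of the group can be recovered from that of the pieces. Following \cite{RS}, we call a group \emph{hyperbolic-2-decomposable} if it is the fundamental group of a finite graph of groups with hyperbolic vertex groups and 2-ended edge groups. Such a group need not be hyperbolic, as the Baumslag--Solitar groups $\BS(m,n)=\langle a,t\mid ta^mt^{-1}=a^n\rangle$, $mn\neq0$, show.

The group $\BS(m,n)$ is \emph{non-Euclidean} if $|m|\neq|n|$. A \emph{non-Euclidean almost Baumslag--Solitar group} is a group generated by infinite order elements $a,t$ that satisfy $ta^mt^{-1}=a^n$ for some $|m|\neq|n|$. Groups with no subgroup of this kind are called \emph{balanced}. Our purpose is to give a short proof of the following theorem.

\begin{thm}[Robbio--Spriano {\cite[Theorem 1.2]{RS}}]\label{thm:main}
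For a hyperbolic-2-decomposable group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is a hierarchically hyperbolic group.
\item Every infinite cyclic subgroup of $G$ is undistorted.
\item No subgroup of $G$ is a non-Euclidean almost Baumslag--Solitar group.
\end{enumerate}
If $G$ is virtually torsion-free, they are also equivalent to:
\begin{enumerate}
\item[$3'$.] No subgroup of $G$ is a non-Euclidean Baumslag--Solitar group.
\end{enumerate}
\end{thm}

The proof in \cite{RS} equips all vertex and edge groups with compatible hierarchical structures and then applies the combination theorem of Berlai and Robbio \cite{BR}. Arranging compatibility takes normal form inductions for amalgams and HNN extensions, auxiliary conjugacy graphs, and a refinement of the theorem of Behrstock, Hagen and Sisto on relatively hyperbolic groups. The proof below needs none of these steps, nor \cite{BR}. The only hierarchical structure that we build has three elements, and the theorem of Behrstock, Hagen and Sisto is used as they state it. Apart from textbook facts, every result that we quote is also quoted in \cite{RS}.

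\medskip

\textbf{Idea of the proof:} The main implication, $3\Rightarrow1$, has two steps. First, $G$ is hyperbolic relative to the commensurators of its edge groups. To see this, we glue coned-off Cayley graphs of the vertex groups at their cone points (Proposition~\ref{prop:relhyp}). Second, each commensurator acts on a tree $Y$ with 2-ended stabilizers. If it is balanced, it is an extension of a group acting properly on $Y$ by an infinite cyclic group. The extension class vanishes over $\R$, and this gives a geometric action on $Y\times\R$ (Proposition~\ref{prop:product}). Hence the peripheral subgroups are hierarchically hyperbolic, and therefore so is $G$.

\medskip

\textbf{Earlier work:} The closest work besides \cite{RS} is that of Shepherd and Woodhouse. The statement of Proposition~\ref{prop:relhyp} is \cite[Proposition 3.15]{SW}, where it is deduced from Dahmani's combination theorem \cite{Dah} using the tree of cylinders of Guirardel and Levitt \cite{GL}. We prove it directly, by a gluing of fine graphs in the manner of Bigdely and Wise \cite{BW}. For balanced graphs of virtually free groups, Shepherd and Woodhouse also show that the peripheral subgroups are virtually $\Z\times F_n$, after first proving that $G$ is virtually torsion-free. That description does not suffice here, because hierarchical hyperbolicity does not pass to finite index overgroups \cite{PS}. We work with the whole peripheral subgroup instead. Its normal cyclic subgroup is found as for generalized Baumslag--Solitar groups \cite{Lev07}, and its action on $\R$ plays the role of the linear parametrizations of \cite{RS}.

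\subsection{The question of torsion}

Robbio and Spriano expected $3'$ to be equivalent to the other conditions for every $G$. This would follow from a positive answer to \cite[Question 1]{RS}, which we give.

\begin{thm}\label{thm:torsion}
Every non-Euclidean almost Baumslag--Solitar subgroup of a hyperbolic-2-decomposable group $G$ contains a non-Euclidean Baumslag--Solitar group. Hence conditions $1$, $2$, $3$ and $3'$ are equivalent with no assumption on torsion.
\end{thm}

Torsion-free cases are due to Levitt \cite[Proposition 7.5]{Lev15} and Button \cite{But}. The proof of Theorem~\ref{thm:main} ends in Section~\ref{sec:hyp}; as in \cite{RS}, it quotes Levitt's result for condition $3'$ and for nothing else. Section~\ref{sec:torsion} proves Theorem~\ref{thm:torsion} without using Levitt's result, so it also makes that quotation dispensable.

\section{Graphs of groups and relative hyperbolicity}

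\subsection{Trees and the modular homomorphism}

All actions on trees are simplicial and without inversions. By Bass--Serre theory \cite{Ser}, a hyperbolic-2-decomposable group is one that acts cocompactly on a tree with hyperbolic vertex stabilizers and 2-ended edge stabilizers. In particular it is finitely generated.

Two subgroups are \emph{commensurable} if their intersection has finite index in both (no conjugation is allowed). Two 2-ended subgroups are commensurable exactly when their intersection is infinite.

Let $P$ act on a tree \emph{with 2-ended stabilizers}, by which we mean that all vertex and edge stabilizers are 2-ended. Since the tree is connected, all these stabilizers are commensurable. Thus any two elliptic elements of infinite order have a common nontrivial power.

\begin{defn}[\bf Modular homomorphism]
Fix an elliptic element $a\in P$ of infinite order. For $g\in P$, choose $m,n\neq0$ with $ga^mg^{-1}=a^n$, and set $\Delta(g)=n/m$.
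\end{defn}

Passing to common powers shows that $\Delta(g)$ is independent of $a,m,n$, and that $\Delta\colon P\to\Q^*$ is a homomorphism.

\subsection{Fine graphs}

A graph is \emph{fine} if each edge lies in only finitely many circuits (embedded cycles) of each length. We use Bowditch's definition of relative hyperbolicity \cite[Definition 2]{Bow}; see \cite{Hru} for its equivalence with the others.

\begin{defn}\label{def:relhyp}
Suppose that $G$ acts on a connected, fine, hyperbolic graph with finite edge stabilizers and finitely many orbits of edges. Then $G$ is \emph{hyperbolic relative to} a set of representatives of the conjugacy classes of infinite vertex stabilizers.
\end{defn}

If $A$ is a 2-ended subgroup of a hyperbolic group $H$, then
\[E_H(A)=\{h\in H\mid hAh^{-1}\text{ is commensurable with }A\}\]
is the unique maximal 2-ended subgroup containing $A$ \cite[Lemma 6.5]{DGO}. Maximal 2-ended subgroups of $H$ are quasiconvex and self-normalizing, and distinct ones have finite intersection. So the following is a special case of \cite[Theorem 7.11]{Bow}.

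\begin{thm}[Bowditch]\label{thm:bowditch}
Let $H$ be a hyperbolic group and let $\mc E$ be a union of finitely many conjugacy classes of maximal 2-ended subgroups. Then $H$ acts on a graph as in Definition~\ref{def:relhyp} in such a way that $x\mapsto H_x$ is a bijection from the vertices with infinite stabilizer onto $\mc E$.
\end{thm}

One can take the coned-off Cayley graph, or a single point if $\mc E=\{H\}$.

\section{Hierarchically hyperbolic groups}

We use the definition of \cite[Section 1]{BHS}, which is reproduced in \cite[Section 3]{RS}. We quote two general theorems.

\begin{thm}[{\cite[Theorem 7.1]{DHS}, \cite[Theorem 3.1]{DHS2}}]\label{thm:undistorted}
Infinite cyclic subgroups of hierarchically hyperbolic groups are undistorted.
\end{thm}

\begin{thm}[{\cite[Theorem 9.1]{BHS}}]\label{thm:BHS}
A group that is hyperbolic relative to finitely many hierarchically hyperbolic groups is a hierarchically hyperbolic group.
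\end{thm}

The axioms themselves appear only in the next lemma, which records the usual structure on a product (compare \cite[Proposition 8.27]{BHS}).

\begin{lemma}\label{lem:product}
Let $P$ act by isometries on geodesic hyperbolic spaces $X_1$ and $X_2$. If the diagonal action on $X_1\times X_2$ is proper and cobounded, then $P$ is a hierarchically hyperbolic group.
\end{lemma}

\begin{proof}
Take the index set $\{S,U_1,U_2\}$, with $U_i\sqsubseteq S$ and $U_1\perp U_2$. Let $\mc CU_i=X_i$, with the coordinate projection, and let $\mc CS=\{*\}$. Put $\rho^{U_i}_S=\{*\}$ and $\rho^S_{U_i}(*)=X_i$.

Each $U_i$ is a container for the other, the complexity is $2$, and there are no transverse pairs. Consistency and bounded geodesic image hold because $\mc CS$ is a point. The large links axiom holds with the list $U_1,U_2$. Partial realization and uniqueness hold because the space is the product of $X_1$ and $X_2$. Finally, $P$ fixes each index, and all the maps are $P$-equivariant.
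\end{proof}

\section{Graphs of 2-ended groups}

Throughout this section, $P$ acts cocompactly on a tree $Y$ with 2-ended stabilizers. Thus $P$ is finitely generated and $Y$ is locally finite. Let $a\in P$ be an elliptic element of infinite order.

\begin{prop}\label{prop:product}
If $\Delta(P)\subseteq\{\pm1\}$, then $P$ acts by isometries on $\R$ so that the diagonal action on $Y\times\R$ is proper and cocompact. In particular, $P$ is a hierarchically hyperbolic group.
\end{prop}

\begin{proof}
Each element of $P$ conjugates some nontrivial power of $a$ to itself or to its inverse, and each vertex is fixed by some nontrivial power of $a$. Apply this to a finite generating set and to one vertex in each orbit, and take a common power $z\neq1$. Then $\langle z\rangle$ is normal and fixes a vertex in each orbit, so it acts trivially on $Y$. Hence $Q=P/\langle z\rangle$ acts on $Y$ cocompactly and with finite stabilizers.

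Let $Q$ act on $\R$ by multiplication through the homomorphism $\chi\colon Q\to\{\pm1\}$ induced by $\Delta$. With these coefficients, the action on $Y$ gives an exact sequence
\[\prod_e H^1(Q_e;\R)\longrightarrow H^2(Q;\R)\longrightarrow\prod_v H^2(Q_v;\R),\]
where $e$ and $v$ run over orbit representatives of edges and vertices \cite[II.2.8]{Ser}. The outer terms vanish because the stabilizers are finite \cite[III.10.2]{Bro}. So $H^2(Q;\R)=0$.

Choose a set-theoretic section $\sigma\colon Q\to P$ with $\sigma(1)=1$, and write $\sigma(q)\sigma(q')=z^{c(q,q')}\sigma(qq')$. The cocycle $c$ is a real coboundary: there is $\beta\colon Q\to\R$ with
\[c(q,q')=\beta(q)+\chi(q)\beta(q')-\beta(qq').\]
This identity says precisely that
\[z^k\sigma(q)\cdot x=\chi(q)x+k+\beta(q)\]
defines an action of $P$ on $\R$. Since $\beta(1)=c(1,1)=0$, the element $z$ acts as $x\mapsto x+1$.

Now $\langle z\rangle$ acts trivially on $Y$ and properly and cocompactly on $\R$, while $P/\langle z\rangle$ acts properly and cocompactly on $Y$. Therefore $P$ acts properly and cocompactly on $Y\times\R$, and Lemma~\ref{lem:product} applies.
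\end{proof}

\begin{lemma}\label{lem:unbalanced}
If $|\Delta(t)|\neq1$ for some $t\in P$, then $P$ contains a non-Euclidean almost Baumslag--Solitar group. If $P$ is also virtually torsion-free, it contains a non-Euclidean Baumslag--Solitar group.
\end{lemma}

\begin{proof}
The element $t$ has infinite order because $\Delta(t)$ does, so $\langle a,t\rangle$ proves the first claim.

A torsion-free subgroup $P_0$ of finite index acts cocompactly on $Y$ with infinite cyclic stabilizers; that is, it is a generalized Baumslag--Solitar group. It contains nontrivial powers $a_0$ of $a$ and $t_0$ of $t$, and these satisfy $t_0a_0^mt_0^{-1}=a_0^n$ for some $|m|\neq|n|$. By \cite[Proposition 7.5]{Lev15}, a generalized Baumslag--Solitar group in which such a relation holds with $a_0\neq1$ contains a non-Euclidean Baumslag--Solitar group.
\end{proof}

\section{Graphs of hyperbolic groups}\label{sec:hyp}

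Let $G$ act cocompactly on a tree $T$ with hyperbolic vertex stabilizers and 2-ended edge stabilizers. If $T$ is a point, then $G$ is hyperbolic and satisfies all the conditions of Theorem~\ref{thm:main}. So we assume that $T$ has an edge.

\subsection{Commensurability and cylinders}

\begin{defn}[{\bf Cylinder}, \cite{GL}]
Call two edges of $T$ equivalent if their stabilizers are commensurable. A \emph{cylinder} is the union $Y$ of the edges in one equivalence class. Its setwise stabilizer is denoted by $G_Y$.
\end{defn}

\begin{lemma}\label{lem:cylinder}
Each cylinder $Y$ is a subtree, on which $G_Y$ acts cocompactly with 2-ended stabilizers. If $e$ is an edge of $Y$ with endpoint $v$, then $G_Y\cap G_v=E_{G_v}(G_e)$.
\end{lemma}

\begin{proof}
If $e$ and $f$ are edges of $Y$, the infinite group $G_e\cap G_f$ fixes every edge between them. These edges therefore lie in $Y$, and $Y$ is a subtree.

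An element $g\in G$ preserves $Y$ if and only if $ge\subseteq Y$, that is, if and only if $gG_eg^{-1}$ is commensurable with $G_e$. This gives $G_e\leq G_Y$ and the formula for $G_Y\cap G_v$, so the stabilizers are 2-ended. It also shows that edges of $Y$ in the same $G$-orbit are in the same $G_Y$-orbit, so the action is cocompact.
\end{proof}

\begin{prop}\label{prop:relhyp}
The group $G$ is hyperbolic relative to a finite collection of cylinder stabilizers.
\end{prop}

\begin{proof}
\textbf{The graph:} Fix a vertex $v$ of $T$. By Lemma~\ref{lem:cylinder}, the map $Y\mapsto G_Y\cap G_v$ is a $G_v$-equivariant bijection from the set of cylinders containing $v$ onto a family of maximal 2-ended subgroups of $G_v$. This family consists of finitely many conjugacy classes, since there are finitely many $G_v$-orbits of edges at $v$. Theorem~\ref{thm:bowditch} gives a $G_v$-graph $K_v$ whose vertices with infinite stabilizer are labelled bijectively by the cylinders containing $v$.

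Do this for one vertex in each $G$-orbit, and take the disjoint union of the induced $G$-graphs $G\times_{G_v}K_v$. The result has one component $K_v$ for every vertex $v$ of $T$, and its labelling by cylinders is $G$-equivariant. For each cylinder $Y$, identify all the vertices labelled $Y$. Call the resulting $G$-graph $K$.

\textbf{Fineness and hyperbolicity:} Let $T_c$ be the bipartite graph that joins each vertex of $T$ to the cylinders containing it. Every edge of $T$ lies in exactly one cylinder, so $T_c$ is obtained from $T$ by replacing each cylinder with the cone on its vertex set. Since cylinders are trees, $T_c$ is a tree.

It follows that $K$ is connected. It also follows that every circuit of $K$ lies in a single $K_v$: otherwise the successive graphs $K_v$ that it traverses, and the labels of the vertices where it passes from one to the next, would trace a closed path without backtracking in $T_c$. Hence $K$ is fine.

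Up to isomorphism there are finitely many graphs $K_v$, so for some $\delta$ they all have $\delta$-thin triangles. Take a geodesic triangle in $K$ and a point $p$ that lies on exactly one of its sides. Then $p$ lies on an embedded triangle or bigon made of subsegments of distinct sides. This is a circuit, so it lies in some $K_v$, where its sides are still geodesics. Thus $p$ is within $\delta$ of another side, and $K$ is hyperbolic.

\textbf{Stabilizers:} An edge or an unlabelled vertex of $K$ belongs to a unique $K_v$, so its stabilizer is contained in $G_v$ and is finite. The vertex labelled $Y$ has stabilizer $G_Y$. There are finitely many orbits of edges of $K$ and of cylinders, so Definition~\ref{def:relhyp} is satisfied.
\end{proof}

\subsection{Characterizations of hierarchical hyperbolicity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\fbox{$1\Rightarrow2$} This is Theorem~\ref{thm:undistorted}.

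\smallskip\noindent\fbox{$2\Rightarrow3$} The stable word length $\tau(g)=\lim_{k\to\infty}|g^k|/k$ is invariant under conjugation and satisfies $\tau(g^m)=|m|\tau(g)$. If $ta^mt^{-1}=a^n$ with $|m|\neq|n|$, then $\tau(a)=0$. So if $a$ has infinite order, $\langle a\rangle$ is distorted.

\smallskip\noindent\fbox{$3\Rightarrow1$} Let $Y$ be a cylinder. By Lemmas~\ref{lem:cylinder} and~\ref{lem:unbalanced}, the modular homomorphism of $G_Y$ takes values in $\{\pm1\}$. So $G_Y$ is a hierarchically hyperbolic group by Proposition~\ref{prop:product}. Proposition~\ref{prop:relhyp} and Theorem~\ref{thm:BHS} show that $G$ is one too.

\smallskip\noindent\fbox{$3\Rightarrow3'$} A non-Euclidean Baumslag--Solitar group is a non-Euclidean almost Baumslag--Solitar group.

\smallskip\noindent\fbox{$3'\Rightarrow1$} If $G$ is virtually torsion-free, so is each $G_Y$. Argue as for $3\Rightarrow1$, using the second claim of Lemma~\ref{lem:unbalanced}.
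\end{proof}

\section{Baumslag--Solitar subgroups in the presence of torsion}\label{sec:torsion}

We now strengthen Lemma~\ref{lem:unbalanced}. We use two standard facts about a 2-ended group. It has a characteristic infinite cyclic subgroup of finite index. If its centre is infinite, then it surjects onto $\Z$ with finite kernel (see \cite[Lemma 4.1]{Wal}), and this kernel is its set of torsion elements.

\begin{prop}\label{prop:BS}
Let $P$ act on a tree $Y$ with 2-ended stabilizers. If $|\Delta(t)|\neq1$ for some $t\in P$, then $P$ contains a non-Euclidean Baumslag--Solitar group.
\end{prop}

\begin{proof}
\textbf{Reductions:} Any subgroup of $P$ containing an elliptic element of infinite order again acts with 2-ended stabilizers. Passing to a subgroup of index at most two and squaring $t$, we may therefore assume $\Delta>0$. By the first fact above,
\begin{equation}\label{eq:norm}
\Delta(g)=1\quad\text{whenever $g$ normalizes an infinite subgroup of a vertex stabilizer.}
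\end{equation}
In particular $\Delta=1$ on vertex stabilizers. So every infinite subgroup $E$ of a vertex stabilizer has infinite centre, and there is a surjection $\lambda\colon E\to\Z$ with finite kernel. If $x\in E$ has infinite order and $txt^{-1}\in E$, then
\begin{equation}\label{eq:ratio}
\Delta(t)=\lambda(txt^{-1})/\lambda(x).
\end{equation}

By \eqref{eq:norm}, $t$ is loxodromic and the pointwise stabilizer $F$ of its axis $A$ is finite. The centralizer of $F$ contains a positive power of $t$ and the centre of $P_v$ for each vertex $v\in A$. Replacing $P$ by this centralizer and $t$ by that power, we may assume that $F$ is central.

\textbf{The solvable case:} Suppose that some ray in $A$ has infinite pointwise stabilizer $E$. After inverting $t$ if necessary, $tEt^{-1}\leq E$. Taking $\lambda(x)=1$ in \eqref{eq:ratio} shows that $\Delta(t)$ is an integer $n\geq2$. Hence $tat^{-1}=a^n$ for a nontrivial power $a$ of $x$. Every element of $\BS(1,n)$ has the form $t^{-i}a^jt^k$. If its image in $P$ is trivial, then applying $\Delta$ gives $i=k$, and then $j=0$. So $\BS(1,n)$ embeds in $P$.

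From now on, we assume that no infinite order element fixes a ray in $A$.

\textbf{A second axis:} Let $g$ be an infinite order element fixing a vertex of $A$. For large $k$, the fixed trees of $t^{-k}gt^k$ and $t^kgt^{-k}$ are disjoint, and the segment $I_k$ joining them lies in $A$. The product $u$ of these two elements is then loxodromic, with axis $L\supseteq I_k$ \cite[Section 1]{CM}, and $\Delta(u)=1$. The segments $I_k$ increase and exhaust $A$. The torsion elements fixing $I_k$ pointwise therefore form a decreasing sequence of finite groups with intersection $F$. Choose $k$ so large that this group is $F$.

Let $E$ be the pointwise stabilizer of $L$. Since $\Delta(u)=1$, the element $u$ commutes with an infinite order element fixing a vertex of $L$, and this element fixes all of $L$. So $E$ is infinite. The kernel of $\lambda\colon E\to\Z$ lies in $F$, so it is central in $P$, and $E\cong\Z\times\ker\lambda$ is abelian. This group has finitely many automorphisms, so after replacing $u$ by a positive power we may assume that $u$ centralizes $E$.

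Let $\xi^+$ and $\xi^-$ be the attracting and repelling ends of $u$. If $R\subseteq L$ is a ray, the pointwise stabilizers of the rays $u^jR$, $j\in\Z$, are nested and all contain $E$ with the same finite index. So they coincide, and hence equal $E$. Thus $E$ is the set of elliptic elements fixing $\xi^+$, and also the set of those fixing $\xi^-$. With \eqref{eq:norm}, this gives
\begin{equation}\label{eq:ends}
h\xi^+=\xi^-\ \Longrightarrow\ \Delta(h)=1.
\end{equation}

\textbf{The elliptic generator:} Write $\Delta(t)=n/m$ with $m,n>0$ coprime; note that $m\neq n$. The group $D=E\cap t^{-1}Et$ has finite index in $E$ and contains the central subgroup $\ker\lambda$. So $D=\langle x\rangle\times\ker\lambda$ for some $x$, and $tDt^{-1}=E\cap tEt^{-1}=\langle y\rangle\times\ker\lambda$, where $y=txt^{-1}$. By \eqref{eq:ratio}, $\lambda(x)=dm$ and $\lambda(y)=dn$ for an integer $d\neq0$.

Set $a=yx^{-1}\in E$, so that $\lambda(a)=d(n-m)\neq0$. As $n-m$ is coprime to $m$ and to $n$,
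\begin{equation}\label{eq:indices}
a^i\in t^{-1}Et\iff m\mid i,\qquad\qquad a^i\in tEt^{-1}\iff n\mid i.
\end{equation}
Moreover $a^m=x^{n-m}f$ with $f\in\ker\lambda$, and so
\[ta^mt^{-1}=y^{n-m}f=a^{n-m}x^{n-m}f=a^n.\]

\textbf{Ping-pong:} Let $\eta_+=t\xi^+$ and $\eta_-=t^{-1}\xi^-$. By \eqref{eq:indices}, their stabilizers in $\langle a\rangle$ are $\langle a^n\rangle$ and $\langle a^m\rangle$ respectively. Their $\langle a\rangle$-orbits are disjoint by \eqref{eq:ends}, since $\Delta(ta^it)\neq1$. Fix a vertex $v\in L$; it is fixed by $a$. For large $r$, the $n+m$ rays from $v$ to the ends in these orbits pass through distinct vertices at distance $r$ from $v$. Let $U_\pm$ be the half-tree of points $p$ such that $[v,p]$ contains the first $r$ edges of $[v,\eta_\pm)$. Then no $\langle a\rangle$-translate of $U_\pm$ contains $v$, and
\begin{equation}\label{eq:disjoint}
a^iU_+\cap U_+=\emptyset\ \text{ if }n\nmid i,\qquad a^iU_-\cap U_-=\emptyset\ \text{ if }m\nmid i,\qquad a^iU_+\cap U_-=\emptyset\ \text{ for all }i.
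\end{equation}

By \eqref{eq:ends}, $t^{-1}\xi^+\neq\xi^-$, so there are half-tree neighbourhoods $V_\pm$ of $\xi^\pm$ with $t^{-1}V_+\cap V_-=\emptyset$. The half-trees $tU_-$ and $t^{-1}U_+$ are neighbourhoods of $\xi^-$ and $\xi^+$. So for large $N$, the element $u^N$ maps $Y\setminus tU_-$ into $V_+$ and maps $Y\setminus V_-$ into $t^{-1}U_+$. Therefore
\[s=t\,u^N\,t^{-1}\,u^N\,t\]
maps $Y\setminus U_-$ into $U_+$, and $s^{-1}$ maps $Y\setminus U_+$ into $U_-$. Since $u$ commutes with $a$, we have $sa^ms^{-1}=a^n$.

Every nontrivial element of $\langle a,s\mid sa^ms^{-1}=a^n\rangle$ is a nonzero power of $a$, or is represented by a word
\[w=a^{i_0}s^{\varepsilon_1}a^{i_1}\cdots s^{\varepsilon_l}a^{i_l},\qquad l\geq1,\quad \varepsilon_j=\pm1,\]
with no subword $sa^is^{-1}$ where $m\mid i$ and no subword $s^{-1}a^is$ where $n\mid i$. By \eqref{eq:disjoint} and downward induction on $j$, the suffix of $w$ starting at $s^{\varepsilon_j}$ sends $v$ into $U_{\varepsilon_j}$. So $wv\in a^{i_0}U_{\varepsilon_1}$, and $wv\neq v$. As $a$ has infinite order, the subgroup $\langle a,s\rangle$ is isomorphic to $\BS(m,n)$.
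\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Let $H=\langle a,t\rangle\leq G$, where $a$ has infinite order and $ta^mt^{-1}=a^n$ with $|m|\neq|n|$. Comparing translation lengths on $T$ shows that $a$ fixes a vertex $v$. The hyperbolic group $G_v$ is balanced, so $tv\neq v$. The element $a^n$ fixes both $v$ and $tv$, so it fixes an edge $e$.

Conjugation by $a$ or by $t$ preserves the commensurability class of $\langle a^n\rangle$, which is that of $G_e$. Hence $H$ preserves the cylinder containing $e$. It acts there with 2-ended stabilizers, by Lemma~\ref{lem:cylinder} and because $a^n\in H$. Since $\Delta(t)=n/m$, Proposition~\ref{prop:BS} applies to $H$.
\end{proof}

\end{document}
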